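\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Local entropy on compact K\"ahler manifolds]{Local entropy of holomorphic maps of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic self-map of a compact K\"ahler manifold. We prove a local form of the Gromov--Yomdin theorem: the entropy of $f$ on any non-empty open set is the logarithm of an eigenvalue of $f$ on cohomology. If $f$ is an automorphism with dynamical degrees $\lambda_i$, this entropy is a sum of some of the positive numbers $\log(\lambda_i/\lambda_{i-1})$.

It follows that, for an automorphism with simple action on cohomology and largest dynamical degree $\lambda_p$, every ergodic measure of entropy greater than $\log\lambda_{p-1}$ is carried by the support of the Green current $T^+$. This answers the one-sided localization question of Bianchi, Boymurodov and Rakhimov, with an optimal threshold.

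We also give an application to attracting sets.
\end{abstract}
\maketitle

\section{Introduction}

The topological entropy of a holomorphic self-map of a compact K\"ahler manifold is computed by cohomology (Gromov \cite{gromov}, Yomdin \cite{yomdin}). Much less is known about where in the manifold this entropy is produced. For an endomorphism of $\mathbb{P}^k$ of degree $d\geq 2$ with Green current $T$, the entropy outside the support of $T^q$ is at most $(q-1)\log d$ (de Th\'elin \cite{dethelin}, Dinh \cite{dinh}). There are related results for automorphisms of surfaces (see Cantat \cite{cantat}) and for H\'enon--Sibony maps (Boymurodov \cite{boymurodov}). The argument on $\mathbb{P}^k$ uses that $T$ is cohomologous to a K\"ahler form, which never happens for an automorphism.

We need some notation to describe the situation for automorphisms. Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $k\geq 1$. The dynamical degrees of a surjective holomorphic map $f:X\to X$ are
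\[
\lambda_j=\lim_{n\to\infty}\Big(\int_X (f^n)^*\omega^j\wedge\omega^{k-j}\Big)^{1/n},\qquad 0\leq j\leq k.
\]
The number $\lambda_j$ is the spectral radius of $f^*$ on $H^{j,j}(X)$, and $h_{top}(f)=\log\max_j\lambda_j$. The sequence $(\lambda_j)$ is log-concave, that is, the ratios $\mu_j=\lambda_j/\lambda_{j-1}$ satisfy $\mu_1\geq\cdots\geq\mu_k$. These ratios are the cohomological Lyapunov multipliers of Xie \cite{xie}. We let $p$ be the number of indices $j$ with $\mu_j>1$, so that
\[
h_{top}(f)=\log\lambda_p=\log\mu_1+\cdots+\log\mu_p .
\]

One says that $f$ has \emph{simple action on cohomology} if $\lambda_j<\lambda_p$ for $j\neq p$, and $\lambda_p$ is a simple eigenvalue of $f^*$ on $H^{p,p}(X)$ whose other eigenvalues have smaller modulus. Let $\rho$ be the largest of these smaller moduli, with $\rho=0$ if there is none. In this case the forms $\lambda_p^{-n}(f^n)^*\omega^p$ converge to a non-zero positive closed current $T^+$, the Green current of $f$. If $f$ is an automorphism, $T^-$ denotes the Green current of $f^{-1}$. See \cite{ds-green, ds-super} for these notions.

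Bianchi, Boymurodov and Rakhimov \cite[Theorem 1.2]{bbr} proved that, for an automorphism with simple action on cohomology, an ergodic measure of entropy greater than $\log\max\{\lambda_{p-1},\lambda_{p+1},\rho\}$ is carried by $\supp T^+\cap\supp T^-$. They asked whether the two inclusions hold separately, each with its own threshold \cite[Section 8.1]{bbr}:

\medskip
{\bf Question 1.} Let $f$ be an automorphism with simple action on cohomology, and let $\nu$ be an ergodic invariant probability measure. Does $h_\nu(f)>\log\max\{\lambda_{p-1},\rho\}$ imply $\supp\nu\subset\supp T^+$? Does $h_\nu(f)>\log\max\{\lambda_{p+1},\rho\}$ imply $\supp\nu\subset\supp T^-$?
\medskip

We show that the answer is yes, and that $\rho$ can be removed from both thresholds. This comes from a description of the entropy on an arbitrary open set, which needs no assumption on the action on cohomology.

For a compact set $K\subset X$, not necessarily invariant, let $h(f,K)$ be Bowen's entropy of $f$ on $K$ (see Section \ref{SubsectionEntropy}). For a non-empty open set $V$ and a point $x$, put
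\[
h(f,V)=\sup_{K\subset V}h(f,K),\qquad h(f,x)=\inf_{V\ni x}h(f,V).
\]
The function $h(f,\cdot)$ is the entropy function of Ye and Zhang \cite{ye-zhang}. It is at least $h_\nu(f)$ on the support of any ergodic measure $\nu$. Our first result is a local Gromov--Yomdin theorem.

\begin{theorem}\label{TheoremLocal}
Let $f:X\to X$ be a holomorphic map, and let $V\subset X$ be a non-empty open set.

1) The entropy on $V$ is the growth rate of the volume of the graph of $f^n$ over $V$:
\[
h(f,V)=\sup_{K\subset V}\ \limsup_{n\to\infty}\frac1n\log\int_K\big(\omega+(f^n)^*\omega\big)^k .
\]

2) We have $h(f,V)=\log\theta$, where $\theta\geq1$ is an eigenvalue of $f^*$ on $H^{q,q}(X)$ for some $q$. In particular, $h(f,\cdot)$ takes finitely many values, and they are logarithms of algebraic integers.
\end{theorem}

For $V=X$ this is the theorem of Gromov and Yomdin. A local indicator of volume growth was introduced for endomorphisms of $\mathbb{P}^k$ by Dinh and Sibony \cite{ds-survey}. For automorphisms we can say which eigenvalues occur.

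\begin{theorem}\label{TheoremSum}
Let $f$ be an automorphism of $X$, and let $V\subset X$ be a non-empty open set. There is a subset $I\subset\{1,\ldots,p\}$ such that
\[
h(f,V)=\sum_{i\in I}\log\mu_i .
\]
In particular, if $h(f,V)<h_{top}(f)$ then $h(f,V)\leq\log\lambda_{p-1}$.
\end{theorem}

All subsets $I$ can occur for a single automorphism, see Section \ref{SectionExamples}. The next result answers Question 1.

\begin{theorem}\label{TheoremOneSided}
Let $f$ be an automorphism of $X$ with simple action on cohomology.

1) We have $h(f,x)=\log\lambda_p$ if $x\in\supp T^+$, and $h(f,x)\leq\log\lambda_{p-1}$ otherwise.

2) Let $\nu$ be an ergodic invariant probability measure. If $h_\nu(f)>\log\lambda_{p-1}$, then $\supp\nu\subset\supp T^+$. If $h_\nu(f)>\log\lambda_{p+1}$, then $\supp\nu\subset\supp T^-$.
\end{theorem}

It is also asked in \cite{bbr} whether localization holds for non-invertible maps. For these we obtain the following, where $\lambda_{p+1}$ is omitted if $p=k$.

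\begin{theorem}\label{TheoremEndomorphism}
Let $f:X\to X$ be a surjective holomorphic map with simple action on cohomology. Then $h(f,x)=\log\lambda_p$ if $x\in\supp T^+$, and $h(f,x)\leq\log\max\{\lambda_{p-1},\lambda_{p+1},\rho\}$ otherwise. Every ergodic measure whose entropy exceeds the latter bound is carried by $\supp T^+$.
\end{theorem}

When $p=k$, this says that ergodic measures of entropy greater than $\log\lambda_{k-1}$ live on the support of the equilibrium measure, as on $\mathbb{P}^k$. We do not claim Theorem \ref{TheoremSum} for non-invertible maps, and we do not treat correspondences.

The proofs pass through the following notion. Write $\omega_n=(f^n)^*\omega$. For a positive current $R$ of bidimension $(q,q)$ and $0\leq j\leq q$, put
\[
b_j(R,n)=\langle R,\omega^{q-j}\wedge\omega_n^j\rangle,\qquad b_j(R)=\limsup_{n\to\infty}b_j(R,n)^{1/n}.
\]

\begin{definition}
A non-zero positive $dd^c$-closed current $R$ of bidimension $(q,q)$, with $q\geq1$, is \emph{expanding with multiplier} $\theta$ if $f_*R=\theta R$ and $b_j(R)<\theta$ for all $j<q$.
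\end{definition}

We first show that an open set of entropy $\log\theta>0$ produces an expanding current with multiplier $\theta$. We then compare this current with $X$ by the reverse Khovanskii--Teissier inequality. That inequality is false for general currents, and in Lemma \ref{LemmaInequality} we prove it with an error term, which measures the loss of positivity when a K\"ahler form is averaged in charts. The main point is that this loss has the same bound in terms of $g^*\omega$ for every automorphism $g$. When $g=f^{-m}$ and $m\to\infty$, its pairing with an expanding current tends to zero.

Section \ref{SectionPreliminaries} contains the inequality and other preliminaries, and Section \ref{SectionProofs} the proofs of Theorems \ref{TheoremLocal}--\ref{TheoremEndomorphism}. Examples are in Section \ref{SectionExamples}, and attracting sets are discussed in Section \ref{SectionApplication}.

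\section{Preliminaries on entropy and positive currents}\label{SectionPreliminaries}

\subsection{Entropy on a compact set}\label{SubsectionEntropy}
Let $f:X\to X$ be holomorphic. The Bowen ball $B_n(x,\epsilon)$ consists of the points $y$ with $\operatorname{dist}(f^ix,f^iy)<\epsilon$ for $0\leq i\leq n$. A set is $(n,\epsilon)$-separated if none of its points lies in the Bowen ball centered at another one. If $N(K,n,\epsilon)$ is the largest cardinality of such a subset of $K$, then, following \cite{bowen},
\[
h(f,K)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log N(K,n,\epsilon).
\]
Put $\Omega_n=\omega_0+\cdots+\omega_n$. The next lemma collects three known facts.

\begin{lemma}\label{LemmaEntropy}
Let $K\subset X$ be a non-empty compact set and $K'$ a compact neighborhood of $K$.

a) $h(f,K)\leq\limsup\frac1n\log\int_{K'}\Omega_n^k$.

b) $h(f,K)\geq\limsup\frac1n\log\int_{K}(\omega+\omega_n)^k$.

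c) If $\nu$ is an ergodic invariant probability measure with $\nu(K)>0$, then $h(f,K)\geq h_\nu(f)$. Hence $h(f,x)\geq h_\nu(f)$ for $x\in\supp\nu$.
\end{lemma}

\begin{proof}
a) This is Gromov's argument \cite{gromov}, in the form used in \cite{dethelin, dinh}. Let $\Gamma_n\subset X^{n+1}$ be the set of orbits $(x,fx,\ldots,f^nx)$. The part of $\Gamma_n$ over $K'$ has volume $\frac1{k!}\int_{K'}\Omega_n^k$. For small $\epsilon$, an $(n,\epsilon)$-separated subset of $K$ gives disjoint balls of radius $\epsilon/2$ centered on $\Gamma_n$ and lying over $K'$. By Lelong's inequality, each contains a volume of $\Gamma_n$ bounded below independently of $n$.

b) We use Yomdin's local estimate \cite{yomdin, gromov-bourbaki}. Let $g$ be a $C^\infty$ self-map of a compact Riemannian manifold, $Y$ a compact $C^\infty$ submanifold, and $\eta>0$. Then there are $\epsilon,C>0$ such that, for every $n$ and every $(n,\epsilon)$ Bowen ball $B$ of $g$, the volume of $g^n(Y\cap B)$ is at most $Ce^{\eta n}$.

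Take $g=\mathrm{id}\times f$ on $X\times X$, and let $Y$ be the diagonal. The part of $Y$ over $K$ is covered by $N(K,n,\epsilon/2)$ such balls, and its image under $g^n$ has volume $\frac1{k!}\int_K(\omega+\omega_n)^k$. Let $n\to\infty$ and then $\eta\to0$.

c) Let $\eta>0$. By the Brin--Katok theorem \cite{brin-katok}, there are $\epsilon>0$, an integer $n_0$ and a set $K_0\subset K$ of positive measure such that $\nu(B_n(x,\epsilon))\leq e^{-n(h_\nu(f)-\eta)}$ for $x\in K_0$ and $n\geq n_0$. The Bowen balls centered on a maximal $(n,\epsilon)$-separated subset of $K_0$ cover $K_0$. So $N(K,n,\epsilon)\geq\nu(K_0)e^{n(h_\nu(f)-\eta)}$.
\end{proof}

\subsection{Linear recurrences and invariant currents}
A positive current $R$ of bidimension $(q,q)$ has mass $\langle R,\omega^q\rangle$. If $dd^cR=0$, the $dd^c$-lemma shows that $R$ defines a linear form on $H^{q,q}(X)$, which we call its class. For a closed $(q,q)$-form $\beta$ we then write $\beta\cdot R=\langle R,\beta\rangle$.

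\begin{lemma}\label{LemmaAverage}
a) Let $c_n=\sum_iP_i(n)z_i^n$ be a non-empty finite sum, where the $z_i$ are distinct non-zero complex numbers and the $P_i$ are non-zero polynomials. Put $\theta=\max|z_i|$. Then $\limsup|c_n|^{1/n}=\theta$, and $c_n/\theta^n$ does not tend to $0$. If moreover $c_n>0$ and $c_{n+1}/c_n$ is bounded, then $c_n^{1/n}\to\theta$.

b) Let $S$ be a positive current, and let $c_n$ be the mass of $(f^n)_*S$. Assume that $\theta=\limsup c_n^{1/n}$ is positive and that $c_n/\theta^n$ does not tend to $0$. Then, as $t$ increases to $1/\theta$, the sum $\sum_nt^nc_n$ tends to infinity, and any cluster value $R$ of
\[
\frac{\sum_{n\geq0}t^n(f^n)_*S}{\sum_{n\geq0}t^nc_n}
\]
is a positive current of mass $1$ with $f_*R=\theta R$.
\end{lemma}

\begin{proof}
a) Choose $i$ with $|z_i|=\theta$. A suitable polynomial in the shift operator, say of degree $N$, sends $(c_n)$ to $(z_i^n)$. Hence $\max_{0\leq l\leq N}|c_{n+l}|\geq c\,\theta^n$ for some $c>0$. All the assertions follow.

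b) The series $\sum c_n\theta^{-n}$ diverges, which gives the first assertion. The numerator $S_t$ satisfies $tf_*S_t=S_t-S$. Divide by the mass of $S_t$ and pass to the limit.
\end{proof}

If $f$ is an automorphism and $R\neq0$ is positive and $dd^c$-closed, part a) applies to $c_n=b_j(R,n)$. Indeed, this sequence is computed in cohomology, it is positive, and $\omega_{n+1}\leq C\omega_n$ with $C$ independent of $n$. So in this case $b_j(R)$ is a limit, and it is positive.

\subsection{Averaging a K\"ahler form}
Fix $1\leq q\leq k$. For positive definite $(1,1)$-forms $\alpha,\beta$ at a point, let $F_\beta(\alpha)$ be the geometric mean of the $q$ smallest eigenvalues of $\alpha$ with respect to $\beta$. Equivalently,
\[
F_\beta(\alpha)=\min_P\big(\alpha^q|_P\,/\,\beta^q|_P\big)^{1/q},
\]
where $P$ runs over the complex $q$-planes of the tangent space. So $F_\beta(\alpha)$ is concave and non-decreasing in $\alpha$, and non-increasing in $\beta$. Simultaneous diagonalization gives
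\begin{equation}\label{EquationPointwise}
\alpha^q\geq F_\beta(\alpha)^q\,\beta^q,\qquad F_\beta(\alpha)^{-q}\,\alpha^k\leq\binom kq\,\beta^q\wedge\alpha^{k-q},
\end{equation}
the first inequality in the sense of strong positivity.

Let $\alpha$ be a K\"ahler form. We call a number $s>0$ \emph{admissible} for $\alpha$ if the integrals $\int_Xe^{-\varphi/s}\omega^k$ are uniformly bounded over the smooth functions $\varphi$ with $\alpha+dd^c\varphi\geq0$ and $\max\varphi=0$. Admissible numbers exist by \cite[Proposition 2.1]{tian}. A change of variables shows that a number admissible for $\alpha$ is admissible for $g^*\alpha$, for every automorphism $g$ of $X$.

The next lemma is a variant of Demailly's regularization \cite{demailly-reg}. We glue local convolutions as B\l ocki and Ko\l odziej do in \cite{blocki-kolodziej}. Chen \cite{chen} used their method to preserve a convex condition on the complex Hessian.

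\begin{lemma}\label{LemmaRegularization}
There are a constant $C_0$ and, for small $r>0$, smooth kernels $P_r\geq0$ on $X\times X$ with $\int_XP_r(x,y)\,\omega^k(y)=1$, depending only on $(X,\omega)$, with the following property.

Let $\alpha,\beta$ be K\"ahler forms, and let $s$ be admissible for $\alpha$. Then there is $r>0$ such that, for every K\"ahler form $\alpha'$ cohomologous to $\alpha$, some K\"ahler form $\gamma$ cohomologous to $\alpha+C_0s\,\omega$ satisfies
\[
F_\beta(\gamma)(x)\geq\frac1{C_0}\int_XF_\beta(\alpha')(y)\,P_r(x,y)\,\omega^k(y)\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
Fix finitely many charts $z_i$, each with image a ball of radius $5$ centered at $0$, such that the sets $\{|z_i|<1\}$ cover $X$. Put $W_i=\{|z_i|<3\}$, and let $B_i(x,t)$ denote a closed ball in the chart $z_i$. Fix a smooth radial function $\xi\geq0$ on $\mathbb{C}^k$ of integral $1$, supported in the unit ball and positive on the closed ball of radius $1/2$. Put $\xi_r(z)=r^{-2k}\xi(z/r)$.

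Choose $c>0$ such that, for small $r$ and $x\in W_i$, the geodesic ball of center $x$ and radius $cr$ lies in $B_i(x,r/2)$. Take $P_r$ supported in $\{\operatorname{dist}(x,y)\leq cr\}$ and bounded by a constant times $r^{-2k}$. The constants $C_1,C_2,\ldots$ below depend only on these choices.

Write $\alpha'=\alpha+dd^c\varphi$ with $\max\varphi=0$. In the chart $z_i$, write $\alpha=dd^cg_i$, and put
\[
u_i=g_i+\varphi,\qquad\varphi_i=u_i*\xi_r-g_i,\qquad\alpha_i=\alpha+dd^c\varphi_i .
\]
On $W_i$, the form $\alpha_i$ is the coefficientwise convolution $\alpha'*\xi_r$. In what follows, ``small'' means small in terms of $\alpha$, $\beta$ and $s$, but independently of $\varphi$.

\smallskip
Step 1. For $x\in W_i$ and $t\leq1/2$, let $M_i(x,t)$ be the maximum of $u_i$ on $B_i(x,t)$. It is a non-decreasing convex function of $\log t$. Since $s$ is admissible and $\varphi\leq0$, there is a constant $A$, independent of $\varphi$, $x$ and $t$, such that
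\[
2ks\log t-A\leq M_i(x,t)\leq A.
\]
For $t<t'$, convexity bounds the slope of $M_i$ between $\log t$ and $\log t'$ by its slope between $\log t'$ and $\log(1/2)$. The latter is at most $3ks$ if $t'$ is small. Hence, for small $t\leq t'$,
\begin{equation}\label{EquationSlope}
M_i(x,t')-M_i(x,t)\leq3ks\log(t'/t).
\end{equation}

\smallskip
Step 2. We claim that $|\varphi_i-\varphi_j|\leq C_1s$ on $W_i\cap W_j$ for small $r$.

The function $v=M_j(x,2r)-u_j$ is non-negative and superharmonic on $B_j(x,2r)$. By \eqref{EquationSlope}, $v(y)\leq3ks\log4$ at some point $y\in B_j(x,r/2)$. We have $B_j(x,r)\subset B_j(y,3r/2)\subset B_j(x,2r)$, so the mean value inequality on the middle ball gives
\[
M_j(x,2r)-(u_j*\xi_r)(x)=(v*\xi_r)(x)\leq C_2s.
\]
There is $C_3\geq2$ such that $B_i(x,r)\subset B_j(x,C_3r)$ for $x\in W_i\cap W_j$ and small $r$. Therefore
\begin{align*}
\varphi_i(x)&\leq\max_{B_i(x,r)}\varphi+O(r)\leq M_j(x,C_3r)-g_j(x)+O(r)\\
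&\leq\varphi_j(x)+C_2s+3ks\log C_3+O(r).
\end{align*}
The terms $O(r)$ depend only on $g_i$ and $g_j$. This proves the claim.

\smallskip
Step 3. Put $\psi_i=\varphi_i-(C_1+1)s|z_i|^2$ on $W_i$. Let $\psi(x)$ be the regularized maximum, with parameter $s$, of the numbers $\psi_i(x)$ with $x\in W_i$ \cite[Lemma I.5.18]{demailly-book}. If $2\leq|z_i(x)|<3$ and $|z_j(x)|<1$, then $\psi_i(x)\leq\psi_j(x)-3s$ by Step 2. So $\psi_i$ does not contribute near the boundary of $W_i$, and $\psi$ is smooth on $X$.

The regularized maximum is convex, is non-decreasing in each variable, and commutes with the addition of constants. Hence $dd^c\psi\geq\sum_iw_i\,dd^c\psi_i$ at each point, for some $w_i\geq0$ with $\sum_iw_i=1$. If $C_0$ is large enough that $(C_1+1)\,dd^c|z_i|^2\leq C_0\omega$ on every $W_i$, then
\[
\gamma:=\alpha+C_0s\,\omega+dd^c\psi\geq\sum_iw_i\alpha_i .
\]
So $\gamma$ is K\"ahler, and $F_\beta(\gamma)\geq\sum_iw_iF_\beta(\alpha_i)$.

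\smallskip
Step 4. For small $r$ we have $\beta(x)\leq2\beta(y)$, as matrices in the chart $z_i$, whenever $x\in W_i$ and $y\in B_i(x,r)$. By concavity and the choice of $P_r$,
\[
F_\beta(\alpha_i)(x)\geq\frac12\big(F_\beta(\alpha')*\xi_r\big)(x)\geq\frac1{C_4}\int_XF_\beta(\alpha')(y)\,P_r(x,y)\,\omega^k(y).
\]
It remains to take $C_0\geq C_4$.
\end{proof}

\subsection{A reverse Khovanskii--Teissier inequality for currents}
When $R$ is a product of K\"ahler forms, the next inequality holds without the term $Cs\,g^*\omega$. See Lehmann--Xiao \cite{lehmann-xiao}, and Dang \cite{dang} for an algebraic version. The use of the Monge--Amp\`ere equation in such inequalities is due to Xiao \cite{xiao} and Popovici \cite{popovici}.

\begin{lemma}\label{LemmaInequality}
There is a constant $C$, depending only on $(X,\omega)$, with the following property. Let $\alpha,\beta$ be K\"ahler forms, let $s$ be admissible for $\alpha$, and let $R$ be a positive $dd^c$-closed current of bidimension $(q,q)$, with $1\leq q\leq k$. Then, for every automorphism $g$ of $X$,
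\[
\beta^q\cdot R\ \leq\ C\ \frac{\int_X\beta^q\wedge\alpha^{k-q}}{\int_X\alpha^k}\ \ (\alpha+Cs\,g^*\omega)^q\cdot R .
\]
\end{lemma}

\begin{proof}
Replacing $\alpha,\beta,R$ by $g_*\alpha,g_*\beta,g_*R$ keeps $s$ admissible. So we may assume that $g=\mathrm{id}$. We may also assume that $\sigma=R\wedge\beta^q$ is a probability measure.

Take $r$ as in Lemma \ref{LemmaRegularization}, and let $\sigma_r$ be the smooth probability measure with density $y\mapsto\int P_r(x,y)\,d\sigma(x)$ with respect to $\omega^k$. By Yau's theorem \cite{yau}, there is a K\"ahler form $\alpha'$ cohomologous to $\alpha$ such that
\[
\frac{(\alpha')^k}{\int_X\alpha^k}=\frac12\Big(\sigma_r+\frac{\omega^k}{\int_X\omega^k}\Big).
\]
Jensen's inequality and the second inequality in \eqref{EquationPointwise} give
\[
\Big(\int F_\beta(\alpha')\,d\sigma_r\Big)^{-q}\leq\int F_\beta(\alpha')^{-q}\,d\sigma_r\leq2\binom kq\frac{\int_X\beta^q\wedge\alpha^{k-q}}{\int_X\alpha^k}.
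\]
Let $\gamma$ be the form which Lemma \ref{LemmaRegularization} attaches to $\alpha'$. By the first inequality in \eqref{EquationPointwise} and Jensen's inequality,
\[
(\alpha+C_0s\,\omega)^q\cdot R=\gamma^q\cdot R\geq\Big(\int F_\beta(\gamma)\,d\sigma\Big)^q\geq C_0^{-q}\Big(\int F_\beta(\alpha')\,d\sigma_r\Big)^q.
\]
The lemma follows from these two estimates.
\end{proof}

\section{Proofs of the main results}\label{SectionProofs}

Let $f:X\to X$ be holomorphic and let $V$ be a non-empty open set. For $0\leq q\leq k$, put
\[
\delta_q(V)=\sup_{K\subset V}\ \limsup_{n\to\infty}\Big(\int_K\Omega_n^q\wedge\omega^{k-q}\Big)^{1/n},
\]
where $K$ is compact. These numbers are finite, and $1=\delta_0(V)\leq\delta_1(V)\leq\cdots\leq\delta_k(V)$ because $\omega\leq\Omega_n$.

Let $H$ be the space of real harmonic $(1,1)$-forms. It contains $\omega$. By the $dd^c$-lemma, for $c\in H$ we can write
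\begin{equation}\label{EquationPotential}
f^*c=Mc+dd^cu_c,
\end{equation}
where $M$ is an endomorphism of $H$ and the smooth function $u_c$ depends linearly on $c$. The first lemma controls the mixed terms of $\Omega_n^q$ by the pure ones.

\begin{lemma}\label{LemmaMixed}
Let $1\leq q\leq k$. Let $\delta>\delta_{q-1}(V)$ be different from the moduli of the eigenvalues of $M^{\otimes q}$. Let $\chi\geq0$ be a smooth function with compact support in $V$, and put
\[
\Phi=\chi\,\omega^{k-q},\qquad a_n=\int_X\omega_n^q\wedge\Phi .
\]

a) We have $a_n=\sum_iP_i(n)z_i^n+O(\delta^n)$, where the $P_i$ are polynomials and the $z_i$ are the eigenvalues of $M^{\otimes q}$ of modulus greater than $\delta$.

b) There is a constant $C$ such that, for all $0\leq n_1\leq\cdots\leq n_q$,
\[
\int_X\omega_{n_1}\wedge\cdots\wedge\omega_{n_q}\wedge\Phi\leq C\,\delta^{n_q-n_1}\,(a_{n_1}+\delta^{n_1}).
\]
\end{lemma}

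\begin{proof}
Let $E$ be the dual of $H^{\otimes q}$, with a fixed norm, and let $A:E\to E$ be the transpose of $M^{\otimes q}$. For $\mathbf{n}=(n_1,\ldots,n_q)$ with $n_i\geq0$, put $|\mathbf{n}|=\max n_i$, and define $L(\mathbf{n})\in E$ by
\[
L(\mathbf{n})(c_1\otimes\cdots\otimes c_q)=\int_X(f^{n_1})^*c_1\wedge\cdots\wedge(f^{n_q})^*c_q\wedge\Phi .
\]
Write $\mathbf{1}=(1,\ldots,1)$. Below, $C$ denotes constants independent of all the indices.

\smallskip
Step 1. We claim that
\begin{align}
\|L(\mathbf{n})\|&\leq C\delta^{|\mathbf{n}|}\quad\text{if }\min n_i=0,\label{EquationInitial}\\
\|L(\mathbf{n}+\mathbf{1})-AL(\mathbf{n})\|&\leq C\delta^{|\mathbf{n}|}\quad\text{for all }\mathbf{n}.\label{EquationRecurrence}
\end{align}
Every $c$ in a bounded subset of $H$ is a difference of two semipositive forms bounded by $C\omega$. If some $n_i$ vanishes, this gives
\[
\|L(\mathbf{n})\|\leq C\int_{\supp\chi}\Omega_{|\mathbf{n}|}^{q-1}\wedge\omega^{k-q+1},
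\]
and \eqref{EquationInitial} follows from $\delta>\delta_{q-1}(V)$.

For \eqref{EquationRecurrence}, use \eqref{EquationPotential} to replace the factors $(f^{n_i+1})^*c_i$ by $(f^{n_i})^*Mc_i$, one at a time. Each replacement changes the integral by
\[
\int_Xdd^c(u_{c_i}\circ f^{n_i})\wedge\Psi\wedge\Phi=\int_X(u_{c_i}\circ f^{n_i})\,\Psi\wedge dd^c\chi\wedge\omega^{k-q},
\]
where the closed form $\Psi$ is the product of the other $q-1$ factors. The functions $u_{c_i}\circ f^{n_i}$ are uniformly bounded. So this change is at most $C\int_{\supp\chi}\Omega_{|\mathbf{n}|+1}^{q-1}\wedge\omega^{k-q+1}$ in absolute value, which proves \eqref{EquationRecurrence}.

\smallskip
Step 2. Split $E=E^+\oplus E^-$ into $A$-invariant subspaces, on which the eigenvalues have modulus respectively greater and smaller than $\delta$. Fix $\mathbf{m}$ with $\min m_i=0$. Put $x_n=L(\mathbf{m}+n\mathbf{1})$ and $e_n=x_{n+1}-Ax_n$, and define
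\[
J(\mathbf{m})=x_0^++\sum_{l\geq0}A^{-l-1}e_l^+\in E^+ .
\]
By Step 1, $\|x_0\|\leq C\delta^{|\mathbf{m}|}$ and $\|e_l\|\leq C\delta^{|\mathbf{m}|+l}$. So the series converges, and
\[
x_n-A^nJ(\mathbf{m})=A^nx_0^-+\sum_{l<n}A^{n-l-1}e_l^--\sum_{l\geq n}A^{n-l-1}e_l^+ .
\]
Summing geometric series, we obtain
\begin{equation}\label{EquationShadow}
\|J(\mathbf{m})\|\leq C\delta^{|\mathbf{m}|},\qquad\|L(\mathbf{m}+n\mathbf{1})-A^nJ(\mathbf{m})\|\leq C\delta^{|\mathbf{m}|+n}.
\end{equation}
Take $\mathbf{m}=0$ and evaluate at $\omega^{\otimes q}$. This proves a).

\smallskip
Step 3. For fixed $\mathbf{m}$ we have $\omega_{m_i+n}\leq C_{\mathbf{m}}\omega_n$, and hence $\|L(\mathbf{m}+n\mathbf{1})\|\leq C'_{\mathbf{m}}a_n$. By \eqref{EquationShadow},
\[
\|A^nJ(\mathbf{m})\|\leq C''_{\mathbf{m}}(a_n+\delta^n).
\]
Let $E_0\subset E$ be the span of all the $J(\mathbf{m})$. Finitely many of them form a basis of $E_0$. So there is a single constant $C$ such that $\|A^nJ\|\leq C\|J\|(a_n+\delta^n)$ for all $J\in E_0$ and all $n$. Using \eqref{EquationShadow} once more, we get
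\[
\|L(\mathbf{m}+n\mathbf{1})\|\leq C\delta^{|\mathbf{m}|}(a_n+\delta^n),
\]
now with $C$ independent of $\mathbf{m}$. This gives b).
\end{proof}

\begin{lemma}\label{LemmaCurrent}
Assume that $\theta=\delta_k(V)>1$, and let $q$ be the smallest index with $\delta_q(V)=\theta$.

a) There is a smooth function $\chi\geq0$ with compact support in $V$ such that the numbers $a_n=\int_X\chi\,\omega_n^q\wedge\omega^{k-q}$ satisfy $\limsup a_n^{1/n}=\theta$, and $a_n/\theta^n$ does not tend to $0$.

b) There is an expanding current of bidimension $(q,q)$ with multiplier $\theta$. In particular, $\theta$ is an eigenvalue of $f^*$ on $H^{q,q}(X)$.
\end{lemma}

\begin{proof}
We have $q\geq1$. Choose $\delta$ as in Lemma \ref{LemmaMixed}, with $\delta_{q-1}(V)<\delta<\theta$.

a) For each $\chi$, put $\theta_\chi=\max\{\delta,\limsup a_n^{1/n}\}$, so that $\theta_\chi\leq\theta$. The form $\Omega_n^q$ is a sum of $(n+1)^q$ products, and Lemma \ref{LemmaMixed} b) gives
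\[
\limsup_{n\to\infty}\Big(\int_X\chi\,\Omega_n^q\wedge\omega^{k-q}\Big)^{1/n}\leq\theta_\chi .
\]
Hence $\sup_\chi\theta_\chi=\theta$. By Lemmas \ref{LemmaMixed} a) and \ref{LemmaAverage} a), each $\theta_\chi$ is either $\delta$ or the modulus of an eigenvalue of $M^{\otimes q}$. So the supremum is attained by some $\chi$. For this $\chi$, the same two lemmas show that $a_n/\theta^n$ does not tend to $0$.

b) Regard $\Phi=\chi\,\omega^{k-q}$ as a positive current. The current $R_n=(f^n)_*\Phi$ has mass $a_n$. Lemma \ref{LemmaAverage} b) gives a positive current $R$ of mass $1$ with $f_*R=\theta R$, which is a cluster value of $\sum t^nR_n/\sum t^na_n$ as $t\to1/\theta$. In this limit, $\sum t^n\delta^n/\sum t^na_n$ tends to $0$.

For a smooth $(q-1,q-1)$-form $\psi$ we have
\[
\langle R_n,dd^c\psi\rangle=\int_X(f^n)^*\psi\wedge dd^c\chi\wedge\omega^{k-q}=O(\delta^n).
\]
Hence $dd^cR=0$. For $j<q$, Lemma \ref{LemmaMixed} b) gives
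\[
b_j(R_n,m)=\int_X\omega_n^{q-j}\wedge\omega_{n+m}^j\wedge\Phi\leq C\delta^m(a_n+\delta^n).
\]
Hence $b_j(R,m)\leq C\delta^m$, and $b_j(R)\leq\delta<\theta$. So $R$ is expanding. Its class is non-zero because $\omega^q\cdot R=1$, and it is an eigenvector of the transpose of $f^*$ with eigenvalue $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremLocal}]
Put $\theta=\delta_k(V)$, and let $v\geq0$ be the right-hand side in 1). By Lemma \ref{LemmaEntropy},
\[
v\leq h(f,V)\leq\log\theta .
\]
If $\theta=1$, the three numbers vanish, and $\theta$ is the eigenvalue of $f^*$ on $H^{0,0}(X)$. If $\theta>1$, then $v\geq\log\theta$ by Lemma \ref{LemmaCurrent} a), and $\theta$ is an eigenvalue by Lemma \ref{LemmaCurrent} b). In both cases
\begin{equation}\label{EquationEntropy}
h(f,V)=v=\log\delta_k(V).
\end{equation}
Finally, $f^*$ has finitely many eigenvalues, and they are algebraic integers because $f^*$ preserves integral cohomology.
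\end{proof}

In the next two lemmas $f$ is an automorphism, so that $\omega_n$ is a K\"ahler form for every $n\in\mathbb{Z}$. We first remove the error term from Lemma \ref{LemmaInequality}.

\begin{lemma}\label{LemmaMonotone}
Let $R$ be an expanding current of bidimension $(q,q)$ for an automorphism $f$. If $\alpha\leq\beta$ are K\"ahler forms, then
\[
\frac{\beta^q\cdot R}{\alpha^q\cdot R}\leq C\,\frac{\int_X\beta^k}{\int_X\alpha^k},
\]
where $C$ depends only on $(X,\omega)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the multiplier of $R$, and fix $s$ admissible for $\alpha$. For $j<q$,
\[
(\omega_{-m}^{q-j}\wedge\omega^j)\cdot R=\theta^{-m}\,b_j(R,m)\longrightarrow0\qquad\text{as }m\to\infty .
\]
Since $\alpha$ is bounded by a multiple of $\omega$, it follows that $(\alpha+Cs\,\omega_{-m})^q\cdot R$ tends to $\alpha^q\cdot R$. Apply Lemma \ref{LemmaInequality} with $g=f^{-m}$, let $m\to\infty$, and use $\beta^q\wedge\alpha^{k-q}\leq\beta^k$.
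\end{proof}

For an expanding current $R$ of bidimension $(q,q)$ with multiplier $\theta$, put
\[
\kappa(R)=\min_{0\leq i<q}\big(\theta/b_i(R)\big)^{1/(q-i)}>1 .
\]
We now test Lemma \ref{LemmaMonotone} on combinations of $\omega_{-n}$, $\omega$ and $\omega_n$. Combinations of three iterates of this kind also appear in Xie's recursive inequalities \cite{xie}.

\begin{lemma}\label{LemmaProduct}
Let $R$ be an expanding current of bidimension $(q,q)$, with multiplier $\theta$, for an automorphism $f$. There is a set $I\subset\{1,\ldots,k\}$ of cardinality $q$ such that $\theta=\prod_{i\in I}\mu_i$ and $\mu_i\geq\kappa(R)$ for all $i\in I$. In particular, $I\subset\{1,\ldots,p\}$.
\end{lemma}

\begin{proof}
We argue by induction on $q$. Write $\kappa=\kappa(R)$ and $b_i=b_i(R)$, so that $b_0=1$ and $b_q=\theta$. Let $j<q$ be the smallest index at which the minimum defining $\kappa$ is attained. Then
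\begin{equation}\label{EquationPolygon}
b_i\leq\theta\kappa^{i-q}\qquad(0\leq i\leq q),
\end{equation}
with equality for $i=j$ and strict inequality for $i<j$.

\smallskip
Step 1. Let $m\geq0$ be the number of indices $i$ with $\mu_i=\kappa$. We claim that $m\geq q-j$.

Put $D_i=\lambda_i\kappa^{-i}$ and $D=\max_iD_i$. The ratios $D_i/D_{i-1}=\mu_i/\kappa$ are non-increasing. So the indices $i$ with $D_i=D$ are $m+1$ consecutive integers. Choose $t>1$ so close to $1$ that $t^kD_i\leq D$ whenever $D_i<D$. Consider the K\"ahler forms
\[
\alpha_n=\kappa^n\omega_{-n}+\kappa^{-n}\omega_n,\qquad\beta_n=\alpha_n+t^n\omega .
\]
We estimate the four quantities of Lemma \ref{LemmaMonotone}. First,
\[
\alpha_n^q\cdot R=\sum_{i=0}^q\binom qi\kappa^{n(q-2i)}\,\theta^{-n}\,b_i(R,2n),\qquad\beta_n^q\cdot R\geq t^{n(q-j)}\kappa^{-nj}\,b_j(R,n).
\]
By \eqref{EquationPolygon}, and since $b_j$ is a limit,
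\begin{equation}\label{EquationOnR}
\limsup(\alpha_n^q\cdot R)^{1/n}\leq\theta\kappa^{-q},\qquad\liminf(\beta_n^q\cdot R)^{1/n}\geq t^{q-j}\,\theta\kappa^{-q}.
\end{equation}
Next, $\int_X\alpha_n^k\geq\kappa^{n(k-2i)}\int_X\omega^{k-i}\wedge\omega_{2n}^i$ for every $i$. Hence
\begin{equation}\label{EquationLower}
\liminf\Big(\int_X\alpha_n^k\Big)^{1/n}\geq\kappa^kD^2 .
\end{equation}
Finally, $\int_X\beta_n^k$ is a combination, with constant coefficients, of the terms
\[
\kappa^{n(a-c)}\,t^{nl}\int_X\omega_{-n}^a\wedge\omega^l\wedge\omega_n^c,\qquad a+l+c=k.
\]
The norm of the class of a closed positive form is bounded by a constant times its mass. The masses of $\omega_{-n}^a$ and $\omega_n^c$ grow at the rates $\lambda_{k-a}=\lambda_{l+c}$ and $\lambda_c$. So the term above grows at a rate at most
\[
\kappa^{a-c}\,t^l\,\lambda_{l+c}\lambda_c=\kappa^k\,t^l\,D_{l+c}D_c .
\]
If $D_{l+c}=D_c=D$, then $l\leq m$. Otherwise $t^lD_{l+c}D_c\leq D^2$, by the choice of $t$. Hence
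\begin{equation}\label{EquationUpper}
\limsup\Big(\int_X\beta_n^k\Big)^{1/n}\leq t^m\kappa^kD^2 .
\end{equation}
Lemma \ref{LemmaMonotone}, together with \eqref{EquationOnR}, \eqref{EquationLower} and \eqref{EquationUpper}, gives $t^{q-j}\leq t^m$. This proves the claim.

If $j=0$, then $\theta=\kappa^q$ and the lemma follows. This includes the case $q=1$. From now on, assume that $j\geq1$.

\smallskip
Step 2. We construct an expanding current $R'$ of bidimension $(j,j)$, with multiplier $b_j$ and with $\kappa(R')>\kappa$.

The current $S=R\wedge\omega^{q-j}$ is positive and $dd^c$-closed, and $(f^n)_*S$ has mass $b_j(R,n)$. Lemma \ref{LemmaAverage} gives a positive $dd^c$-closed current $R'$ of mass $1$ with $f_*R'=b_jR'$. The class of $R'$ lies in the span of the classes of the $(f^n)_*S$, since this span is finite dimensional and hence closed. For fixed $n$ and $i<j$,
\[
b_i\big((f^n)_*S,l\big)=(\omega^{q-j}\wedge\omega_n^{j-i}\wedge\omega_{n+l}^i)\cdot R\leq C_n\,b_i(R,l),
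\]
with $C_n$ independent of $l$. Hence $b_i(R')\leq b_i$. By \eqref{EquationPolygon} and the choice of $j$, we have $b_j/b_i>\kappa^{j-i}$ for $i<j$. So $R'$ has the required properties.

\smallskip
Step 3. By induction, $b_j=\prod_{i\in I'}\mu_i$, where $I'$ has cardinality $j$ and $\mu_i>\kappa$ for $i\in I'$. By Step 1, there is a set $I''$ of $q-j$ indices with $\mu_i=\kappa$. It is disjoint from $I'$. Since $\theta=b_j\kappa^{q-j}$, we can take $I=I'\cup I''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremSum}]
If $h(f,V)=0$, take $I$ empty. Otherwise, by \eqref{EquationEntropy} and Lemma \ref{LemmaCurrent}, $e^{h(f,V)}$ is the multiplier of an expanding current, and Lemma \ref{LemmaProduct} provides $I$. If $I\neq\{1,\ldots,p\}$, then $\prod_{i\in I}\mu_i\leq\lambda_p/\mu_p=\lambda_{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremOneSided}]
1) For every smooth function $\chi\geq0$ we have
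\begin{equation}\label{EquationGreen}
\lambda_p^{-n}\int_X\chi\,\omega_n^p\wedge\omega^{k-p}\longrightarrow\langle T^+,\chi\,\omega^{k-p}\rangle .
\end{equation}
If an open set $V$ meets $\supp T^+$, this limit is positive for some $\chi$ with compact support in $V$. Then $h(f,V)\geq\log\lambda_p$ by Lemma \ref{LemmaEntropy} b), and so $h(f,V)=\log\lambda_p$.

Conversely, assume that $h(f,V)>\log\lambda_{p-1}$. Take $\theta$, $q$ and $\chi$ as in Lemma \ref{LemmaCurrent}, and let $I$ be the set of cardinality $q$ given by Lemma \ref{LemmaProduct}. Since $\theta>\lambda_{p-1}$, we have $I=\{1,\ldots,p\}$. Thus $q=p$ and $\theta=\lambda_p$. By Lemma \ref{LemmaCurrent} a), the limit in \eqref{EquationGreen} is not zero. So $V$ meets $\supp T^+$.

2) The first assertion follows from 1) and Lemma \ref{LemmaEntropy} c). For the second, apply the first to $f^{-1}$. By Poincar\'e duality, $f^{-1}$ has simple action on cohomology, its largest dynamical degree has index $k-p$, and $\lambda_{k-p-1}(f^{-1})=\lambda_{p+1}(f)$. Moreover, $h_\nu(f^{-1})=h_\nu(f)$.
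\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremEndomorphism}]
Put $\delta_f=\max\{\lambda_{p-1},\lambda_{p+1},\rho\}\geq1$. Since \cite{ds-green, ds-super} deal with automorphisms, we recall why $T^+$ exists. Let $\delta_f<\delta<\lambda_p$, and let $\Phi$ be a smooth $(k-p,k-p)$-form. Let $x_n$ be the linear form $c\mapsto\int_X(f^n)^*c\wedge\Phi$ on harmonic $(p,p)$-forms. The $dd^c$-lemma and Stokes' formula give $x_{n+1}=Ax_n+O(\delta^n)$, where $A$ is the transpose of $f^*$ on $H^{p,p}(X)$. Hence $\lambda_p^{-n}x_n$ converges, and \eqref{EquationGreen} holds.

As before, $h(f,V)=\log\lambda_p$ if $V$ meets $\supp T^+$. Conversely, assume that $h(f,V)>\log\delta_f$, and take $\theta$, $q$ and $\chi$ as in Lemma \ref{LemmaCurrent}. Then $\theta>\delta_f$ is an eigenvalue of $f^*$ on $H^{q,q}(X)$. This forces $q=p$ and $\theta=\lambda_p$. So the limit in \eqref{EquationGreen} is not zero, and $V$ meets $\supp T^+$. The assertion on measures follows from Lemma \ref{LemmaEntropy} c).
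\end{proof}

\section{Examples}\label{SectionExamples}

\subsection{The case $X=\mathbb{P}^k$}
Let $f$ have degree $d\geq2$ and Green current $T$, and let $\omega$ be the Fubini--Study form of mass $1$. The only eigenvalue of $f^*$ on $H^{q,q}$ is $d^q$, and $d^{-qn}\omega_n^q\to T^q$. By Lemma \ref{LemmaCurrent} and Lemma \ref{LemmaEntropy} b), $h(f,x)=q\log d$, where $q$ is the largest integer such that $x\in\supp T^q$. This recovers the bound of \cite{dethelin, dinh}.

\subsection{The case of a product of rational surfaces}
McMullen \cite{mcmullen} constructed automorphisms $g$ of rational surfaces $S$ which have positive entropy $\log\lambda$ and an attracting fixed point $o$. The eigenvalues of $g^*$ on the cohomology of $S$ are $\lambda^{\pm1}$, which are simple, and numbers of modulus $1$. The measure of maximal entropy $\nu_g$ is mixing, see \cite{cantat}. For integers $a_1\geq\cdots\geq a_p\geq1$, let
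\[
f=g^{a_1}\times\cdots\times g^{a_p}\quad\text{on }X=S^p .
\]
By K\"unneth's formula, $f$ has simple action on cohomology, and $\mu_i=\lambda^{a_i}$ for $i\leq p$.

Given $I\subset\{1,\ldots,p\}$, let $\nu_I$ be the product measure whose $i$-th factor is $\nu_g$ for $i\in I$, and the Dirac mass at $o$ for $i\notin I$. It is ergodic, with entropy $\sum_{i\in I}\log\mu_i$. The iterates of $g$ are equicontinuous near $o$, so the factors with $i\notin I$ contribute nothing to the entropy near $\supp\nu_I$. With Lemma \ref{LemmaEntropy} c), this gives
\[
h(f,x)=\sum_{i\in I}\log\mu_i\qquad\text{for }x\in\supp\nu_I .
\]
So every value allowed by Theorem \ref{TheoremSum} occurs.

For $I=\{1,\ldots,p-1\}$, the measure $\nu_I$ has entropy $\log\lambda_{p-1}$, and its support is disjoint from $\supp T^+$ by Theorem \ref{TheoremOneSided}. Hence the first threshold in that theorem cannot be lowered. Passing to $f^{-1}$ shows the same for the second. An optimality example for the two-sided statement is given in \cite{bbr}.

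\subsection{The case of a surface times a torus}
In this example the thresholds of the introduction are all different. Let $\tau>1$ be the real root of $z^3-z-1$. The other two roots have modulus $\tau^{-1/2}$. The companion matrix of this polynomial defines an automorphism $g'$ of $E^3$, where $E$ is an elliptic curve. Take $g$ as above, replaced by an iterate so that $\lambda\geq\tau^2$, and let $f=g\times g'$ on $S\times E^3$. Then
\[
(\mu_1,\ldots,\mu_5)=(\lambda,\ \tau^2,\ \tau^{-1},\ \tau^{-1},\ \lambda^{-1}).
\]
The action on cohomology is simple, with $p=2$ and
\[
\lambda_1=\lambda\ <\ \rho=\lambda\tau^{1/2}\ <\ \lambda_3=\lambda\tau\ <\ \lambda_2=\lambda\tau^2 .
\]
The support of $T^+$ misses $\{o\}\times E^3$, where the entropy function is at most $\log\tau^2$. To conclude that $\supp\nu\subset\supp T^+$, the theorem of \cite{bbr} requires $h_\nu(f)>\log(\lambda\tau)$, and Question 1 assumes $h_\nu(f)>\log(\lambda\tau^{1/2})$. Theorem \ref{TheoremOneSided} requires only $h_\nu(f)>\log\lambda$.

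\section{An application to attracting sets}\label{SectionApplication}

An attracting set of $f$ is a compact set $\mathcal{A}=\bigcap_{n\geq0}f^n(\overline U)$, where $U$ is a non-empty open set with $f(\overline U)\subset U$. Such a set need not be analytic, so the theorem of Gromov and Yomdin does not apply to it. For endomorphisms of $\mathbb{P}^k$, the entropy of attracting sets was studied by Dinh \cite{dinh} and Taflin \cite{taflin}. On an arbitrary compact K\"ahler manifold we have the following.

\begin{theorem}
Let $\mathcal{A}$ be an attracting set of a holomorphic map $f:X\to X$.

1) The topological entropy of $f|_{\mathcal{A}}$ is the logarithm of an eigenvalue of $f^*$ on $H^{q,q}(X)$ for some $q$.

2) If $f$ is an automorphism, this entropy equals $\sum_{i\in I}\log\mu_i$ for some $I\subset\{1,\ldots,p\}$.
\end{theorem}

\begin{proof}
Every invariant probability measure on $\overline U$ is carried by $\mathcal{A}$. By the variational principle, $h_{top}(f|_{\overline U})=h_{top}(f|_{\mathcal{A}})$. Since $\mathcal{A}$ is a compact subset of $U$,
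\[
h_{top}(f|_{\mathcal{A}})=h(f,\mathcal{A})\leq h(f,U)\leq h(f,\overline U)=h_{top}(f|_{\overline U}).
\]
So $h_{top}(f|_{\mathcal{A}})=h(f,U)$, and Theorems \ref{TheoremLocal} and \ref{TheoremSum} apply.
\end{proof}

\end{document}
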